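\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}_p}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The exact threshold for $\theta$-deformed bi-orthogonality]
{The exact threshold for matrix-valued $\theta$-deformed bi-orthogonal
polynomials and blow-up in non-commutative Toda theory}
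\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-determinant solutions of the non-commutative $\theta$-deformed Toda
and Volterra hierarchies require all block moment matrices of a matrix weight
to be invertible. We find the exact amount of positivity that guarantees this.
For every real $\theta>0$, $\theta\neq1$, all positive definite weights on the
half-line with condition number at most $\kappa$ have this property if and only
if $\kappa\le\big((\sqrt\theta+1)/(\sqrt\theta-1)\big)^2$. For weights of
bounded support, the same number separates global solvability of the lattices
from finite-time blow-up. The non-commutative Itoh-Narita-Bogoyavlensky lattice
and its Lax pair are also extended to irrational $\theta$.
\end{abstract}

\maketitle

\section{Introduction}

Orthogonal polynomials solve the Toda equation for an algebraic reason and for
an analytic one. Algebraically, multiplying the weight by $e^{tx}$ moves the
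recurrence coefficients along the Toda flow. Analytically, a positive weight
has positive Hankel determinants, so these coefficients never become singular.
Both facts remain true for positive definite matrix weights; see \cite{dps} for
the general theory and \cite{at} for a recent treatment of the Toda flow. They
also remain true for the scalar bi-orthogonal polynomials in $x$ and $x^\theta$
on the half-line, which go back to Konhauser \cite{konhauser} and describe the
Muttalib-Borodin model \cite{borodin,muttalib}.

Gilson, Li and Shi \cite{gls} combined the two generalizations in the form
\begin{align}\label{form}
\langle f,g\rangle_\theta=\int f(x)W(x)g^\top(x^\theta)\,dx,
\qquad W(x)\in\R^{p\times p}.
\end{align}
For rational $\theta$ they obtained quasi-determinant solutions of the
non-commutative Blaszak-Marciniak, Kupershmidt and bigraded Toda hierarchies.
A moment reduction then gave B\"acklund transformations, in the form of the
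Itoh-Narita-Bogoyavlensky (INB) and fractional Volterra lattices. A discrete
version was developed in \cite{wlls}. Both papers assume the \emph{moment
condition}, namely that all block moment matrices are invertible. Neither
classical argument establishes it: for $\theta\ne1$ the form \eqref{form} is not
symmetric, and for $p>1$ there is no evident way to count sign changes.

Related results have a different scope. Global positive solutions of
commutative lattices with two-diagonal Lax operators are constructed in
\cite{manas} from positive bidiagonal factorizations. For $\theta=1$ and complex
scalar weights, sign-change arguments are available when the argument of the
weight has bounded variation \cite{bkt}. The commutative fractional Volterra
hierarchy is defined for arbitrary parameters in \cite{lzz}, as a system of
formal evolution equations.

In this article we determine exactly when positivity implies the moment
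condition. The main theorem is stated in Sec.~\ref{sec2}. It says that positive
definiteness alone is insufficient for every $\theta\ne1$, and that the largest
condition number which can be allowed is
\begin{align}\label{kappa}
\kappa_\theta=\Big(\frac{\sqrt\theta+1}{\sqrt\theta-1}\Big)^2 .
\end{align}
For the Blaszak-Marciniak three-field equations, where $\theta=2$, this is
$17+12\sqrt2$.

In Sec.~\ref{sec3} we prove existence up to and including the threshold. To each
vector polynomial in $x$ we attach a polynomial in $x^\theta$ of the same degree,
and we bound the angle between them. The bound comes from a conditionally
negative definite kernel and from a nonlinear analogue of the Gauss nodes. In
Sec.~\ref{sec4} we construct singular moment matrices for every condition number
above the threshold. In Sec.~\ref{sec5} we turn to time evolutions.

Our main points are as follows.
\begin{enumerate}
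\item The moment condition of \cite{gls} is proved on the half-line under an
optimal pointwise bound, which does not depend on the degree, the matrix size
or the scalar part of the weight.
\item For weights of bounded support, the solutions of \cite{gls} are global up
to the threshold and uniformly bounded below it. Above it they can blow up.
\item The restriction to rational $\theta$ is removed from the INB lattice, its
Lax pair and its quasi-determinant solutions.
\end{enumerate}

\section{Matrix-valued bi-orthogonal polynomials and the moment condition}
\label{sec2}

Throughout, $\theta>0$ and weights live on $(0,\infty)$. Vectors are rows,
$|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the operator norm. Put
\begin{align*}
m_s=\int_0^\infty x^sW(x)\,dx,\qquad M_n=(m_{i+j\theta})_{i,j=0}^{n-1}.
\end{align*}
The weight satisfies the \emph{moment condition} if $M_n$ is invertible for all
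$n\geq1$. In that case there are unique monic matrix polynomials $P_n,Q_n$ with
$\langle P_n,Q_m\rangle_\theta=H_n\delta_{n,m}$, and
\begin{align*}
H_n=\langle P_n,x^n\I\rangle_\theta=\left|\begin{array}{ccc}
m_0&\cdots&m_{n\theta}\\ \vdots&&\vdots\\
m_n&\cdots&\boxed{m_{n+n\theta}}\end{array}\right|,
\qquad \det H_n=\frac{\det M_{n+1}}{\det M_n}.
\end{align*}
Here the boxed quasi-determinant is the Schur complement of $M_n$ in $M_{n+1}$,
and $\det M_0=1$; see \cite[Sec.~2]{gls}.

\begin{definition}
For $0\le c<1$, the class $\cW_p(c)$ consists of the measurable weights
\begin{align*}
W(x)=\omega(x)V(x),\qquad \|V(x)-\I\|\le c,
\end{align*}
where the scalar function $\omega\ge0$ satisfies
$0<\int_0^\infty x^s\omega(x)\,dx<\infty$ for all $s\geq0$.
\end{definition}

No symmetry, continuity or commutativity is required of $V$. The scalar weight
$\omega$ always satisfies the moment condition. Indeed, Andr\'eief's identity
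writes its moment determinants as integrals of products of two Vandermonde
determinants of equal sign. We denote its monic polynomials in $x$ by $p_n$ and
its normalization factors by $h_n>0$.

\begin{theorem}\label{main}
Let $\theta\neq1$ and
\begin{align*}
c_\theta=\frac{2\sqrt\theta}{1+\theta}.
\end{align*}
\begin{enumerate}
\item[(i)] If $c\le c_\theta$, every $W\in\cW_p(c)$ satisfies the moment
condition. If $c<c_\theta$ and
$\ve=(c_\theta-c)/(1+\max(\theta,\theta^{-1}))$, then for all $n$ and all unit
vectors $e$,
\begin{align}\label{bounds}
eH_ne^\top\ge\ve h_n,\qquad \|H_n\|\le 4h_n/\ve .
\end{align}
\item[(ii)] If $c_\theta<c<1$, there is a symmetric $W\in\cW_2(c)$ which violates
the moment condition. It is supported on finitely many compact intervals, on
which it is continuous and positive definite.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\theta\ne1$, and consider weights which are not almost everywhere zero and
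have finite absolute moments.
\begin{enumerate}
\item[(i)] Let $p\ge2$. The moment condition holds for all symmetric positive
semidefinite weights with $\lambda_{\max}(W(x))\le\kappa\lambda_{\min}(W(x))$ if
and only if $\kappa\le\kappa_\theta$.
\item[(ii)] The Muttalib-Borodin partition functions
\begin{align*}
\int_{(0,\infty)^n}\prod_{i<j}(x_j-x_i)(x_j^\theta-x_i^\theta)
\prod_{j=1}^n w(x_j)\,dx_j,\qquad n\ge1,
\end{align*}
are nonzero for all complex scalar weights with $|\arg w|\le\alpha$ if and only
if $\alpha\le\arcsin c_\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Take $\omega=(\lambda_{\max}+\lambda_{\min})/2$. The weights in question are
then the symmetric members of $\cW_p(c)$ with $\kappa=(1+c)/(1-c)$, and
$c=c_\theta$ gives \eqref{kappa}. For $p>2$, add a diagonal block
$\omega\mathbb{I}_{p-2}$ to the counterexample.

(ii) The integral equals $n!\det M_n$. Regard $w=|w|e^{i\varphi}$ as a real
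$2\times2$ matrix and take $\omega=|w|/\cos\varphi$. Then
$\|V-\mathbb{I}_2\|=|\sin\varphi|$, so Theorem~\ref{main}(i) gives sufficiency.
Necessity is shown at the end of Sec.~\ref{sec4}.
\end{proof}

\begin{remark}
As $\theta\to1$ we have $c_\theta\to1$ and $\kappa_\theta\to\infty$, in agreement
with the classical theory. The theorem is sharp as a statement about classes of
weights. An individual weight outside $\cW_p(c_\theta)$ may still satisfy the
moment condition. We do not determine the threshold for weights confined to a
prescribed interval, and we do not treat weights on the whole real line.
\end{remark}

\subsection{Two reductions}\label{sec2.1}
Substituting $y=x^\theta$ and transposing $W$ replaces $\theta$ by $1/\theta$,
$M_n$ by $M_n^\top$ and $H_n$ by $H_n^\top$. It preserves $\cW_p(c)$, $h_n$ and
$c_\theta$. We therefore assume $\theta>1$ in Secs.~\ref{sec3} and \ref{sec4}.

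In proving part (i) for a given $n$, we may also assume that $\omega$ has compact
support in $(0,\infty)$. To see this, note that only the integrals against
$\omega\,dx$ of the finitely many functions $x^{i+j\theta}$ and
$x^{i+j\theta}V_{kl}(x)$, $i,j\le n$, are involved. Let $F_1,\dots,F_r$ be a
basis of their span in $L^1(\omega\,dx)$. These functions are bounded and
linearly independent on some compact interval $K\subset(0,\infty)$. For
$[1/R,R]\supset K$, choose $\phi$ in their span such that
\begin{align*}
\int_KF_i\,\phi\,\omega\,dx=\int_{(0,\infty)\setminus[1/R,R]}F_i\,\omega\,dx,
\qquad i=1,\dots,r.
\end{align*}
The right-hand sides tend to zero as $R\to\infty$, so $|\phi|<1$ on $K$ for large
$R$. The weight $\omega(\mathbf 1_{[1/R,R]}+\phi\mathbf 1_K)\ge0$ then gives the
same integrals as $\omega$.

\section{Existence up to the threshold}\label{sec3}

We use the odd functions
\begin{align*}
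\rho(u)=\theta\coth\frac{\theta u}2-\coth\frac u2,\qquad
\sigma(u)=\coth\frac u2-\coth\frac{\theta u}2,
\end{align*}
and
\begin{align*}
G(u)=\frac1{\sigma(u)}
=\frac{\sinh(u/2)\sinh(\theta u/2)}{\sinh((\theta-1)u/2)} .
\end{align*}
Both $\rho$ and $G$ are smooth on $\R$ and vanish at $0$. The function $\sigma$
has a simple pole at $0$ and is positive for $u>0$. Moreover $\sigma'(u)<0$ for
$u\ne0$, because $|\sinh(\theta u/2)|\ge\theta|\sinh(u/2)|$.

\subsection{A kernel inequality}

\begin{proposition}\label{cnd}
Let $\Psi(u,u')=\rho(u-u')\,(G(u)-G(u'))$. If $u_0,\dots,u_n$ are distinct real
numbers, and $d_0,\dots,d_n$ are real numbers with sum zero, not all zero, then
\begin{align*}
\sum_{k,l}d_kd_l\,\Psi(u_k,u_l)<0 .
\end{align*}
\end{proposition}

\begin{proof}
For a kernel $A(u,u')$ write $[A]=\sum d_kd_lA(u_k,u_l)$, and put $\delta=u-u'$.
Kernels are extended to $\delta=0$ by continuity. Steps 1 and 2 use Kato's idea
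\cite{kato} of expanding one factor of a commutator in translates of $\tanh$.

\emph{Step 1.} Let $T_v(u)=\tanh(\theta(u-v)/2)$. The function $G$ is analytic in
the strip $|\im\zeta|\le\pi/\theta$, where it is $O(e^{|\zeta|})$. Integrating
$G(\zeta)\{\coth(\theta(\zeta-u)/2)-\coth(\theta(\zeta-u')/2)\}$ around this
strip gives
\begin{align}\label{rep}
G(u)-G(u')=\int_\R\big(T_v(u)-T_v(u')\big)\mu(v)\,dv,\qquad
\mu(v)=\frac\theta{2\pi}\im G\Big(v+\frac{i\pi}\theta\Big).
\end{align}
At $\zeta=v+i\pi/\theta$ the number $\coth(\theta\zeta/2)$ is real, so
$\im\sigma(\zeta)=-\sin(\pi/\theta)/(2|\sinh(\zeta/2)|^2)$. Hence
\begin{align}\label{mu}
\mu(v)=\frac{\theta\sin(\pi/\theta)}{4\pi}\,
\frac{\cosh^2(\theta v/2)}{|\sinh((\theta-1)\zeta/2)|^2}
\ge\frac{\theta\sin(\pi/\theta)}{4\pi}.
\end{align}
Put $F(v)=\sum d_kT_v(u_k)$. This function is $O(e^{-\theta|v|})$. It is not
identically zero, since its terms have distinct complex poles. The addition
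formula $\coth(\theta\delta/2)(T_v(u)-T_v(u'))=1-T_v(u)T_v(u')$ and \eqref{rep}
give
\begin{align}\label{split}
-[\Psi]=\theta\int_\R F^2\mu\,dv+S,\qquad
S=\Big[\coth\frac\delta2\,\big(G(u)-G(u')\big)\Big].
\end{align}

\emph{Step 2: $1<\theta\le2$.} With $s_v(u)=\sech(\theta(u-v)/2)$, one has
\begin{align*}
\coth\frac\delta2\,\big(T_v(u)-T_v(u')\big)=1-T_v(u)T_v(u')
+s_v(u)s_v(u')\frac{\sinh((\theta-1)\delta/2)}{\sinh(\delta/2)} .
\end{align*}
The last kernel is positive semidefinite, by \eqref{A3} if $\theta<2$ and
trivially if $\theta=2$. Therefore $S\ge-\int F^2\mu\,dv$, and
$-[\Psi]\ge(\theta-1)\int F^2\mu\,dv>0$.

\emph{Step 3: $\theta>2$.} Put
\begin{align*}
\hat d(\xi)=\sum_k d_ke^{i\xi u_k},\qquad
\varphi(\xi)=\frac{\hat d(\xi)}{\sinh(\pi\xi/\theta)} .
\end{align*}
Since $\hat d(0)=0$, we have $\varphi\in L^2(\R)$. By \eqref{A1},
$F(v)=(i\theta)^{-1}\int\varphi(\xi)e^{-i\xi v}d\xi$. Plancherel's theorem and
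\eqref{mu} give
\begin{align}\label{lower}
\theta\int_\R F^2\mu\,dv\ge\frac12\sin\frac\pi\theta\;\|\varphi\|_2^2 .
\end{align}
To estimate $S$, write $G(u)=\sinh u-J(u)$ with
\begin{align*}
J(u)=\frac{\cosh((\theta-1)u/2)-\cosh((\theta-3)u/2)}{2\sinh((\theta-1)u/2)} .
\end{align*}
The term $\sinh u$ does not contribute to $S$, because
$\coth(\delta/2)(\sinh u-\sinh u')=\cosh u+\cosh u'$ and $\sum d_k=0$. Let
$a=\pi/(\theta-1)\in(0,\pi)$. By \eqref{A4} and Fourier inversion,
\begin{align*}
J(u)-J(u')=\frac1{2\pi i}\int_\R\Gamma(\tau)(e^{i\tau u}-e^{i\tau u'})\,d\tau,
\qquad
\Gamma(\tau)=\frac{a\sin^2a\,\coth a\tau}{\sinh^2a\tau+\sin^2a}.
\end{align*}
Insert \eqref{A2} and sum over $k,l$. The poles disappear because
$\hat d(0)=0$. With $\tau=\xi-\xi'$ we obtain
\begin{align*}
S&=-\frac1{2\pi}\iint\Gamma(\tau)(\coth\pi\xi-\coth\pi\xi')\,
\hat d(\xi)\overline{\hat d(\xi')}\,d\xi\,d\xi'\\
&=\frac1{2\pi}\iint\Gamma(\tau)\sinh(\pi\tau)\,U(\xi)U(\xi')\,
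\varphi(\xi)\overline{\varphi(\xi')}\,d\xi\,d\xi',
\end{align*}
where $U(\xi)=\sinh(\pi\xi/\theta)/\sinh\pi\xi$. This function is positive and
even. It is log-concave, since
\begin{align*}
(\log U)''=\frac{\pi^2}{\sinh^2\pi\xi}
-\frac{\pi^2}{\theta^2\sinh^2(\pi\xi/\theta)}\le0 .
\end{align*}
Thus $U(\xi)U(\xi')=U(\xi)U(-\xi')\le U(\tau/2)^2$. Young's inequality now gives
$|S|\le N\|\varphi\|_2^2$, where
\begin{align*}
N=\frac1{2\pi}\int_\R\Gamma(\tau)\sinh(\pi\tau)\,U(\tau/2)^2d\tau
=\frac2\pi\int_0^\infty\Gamma(\tau)\coth\frac{\pi\tau}2\,
\sinh^2\frac{\pi\tau}{2\theta}\,d\tau .
\end{align*}
Set $\beta=1-1/\theta$, so that $\pi/\theta=\beta a$. For $\tau>0$ we have
$\sinh(\beta a\tau/2)\le\beta\sinh(a\tau/2)$ and
$\coth(\pi\tau/2)\le\coth(a\tau/2)$. Hence
\begin{align*}
N\le\frac{\beta^2}\pi\int_0^\infty
\frac{a\sin^2a\,\cosh a\tau}{\sinh^2a\tau+\sin^2a}\,d\tau
=\frac{\beta^2}2\sin a\le\frac\beta2\sin\frac\pi\theta ,
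\end{align*}
where the last step uses the concavity of $\sin$ on $[0,\pi]$. Together with
\eqref{split} and \eqref{lower}, this yields
$-[\Psi]\ge\frac12(1-\beta)\sin(\pi/\theta)\|\varphi\|_2^2>0$.
\end{proof}

\begin{corollary}\label{psd}
The kernel
\begin{align*}
K(u,u')=\sigma(u)\big(\rho(u')-\rho(u'-u)\big)
+\sigma(u')\big(\rho(u)-\rho(u-u')\big)
\end{align*}
is strictly positive definite on $\R\setminus\{0\}$.
\end{corollary}

\begin{proof}
Since $\sigma G=1$, we have
$K(u,u')=\sigma(u)\sigma(u')\{\Psi(u,0)+\Psi(u',0)-\Psi(u,u')\}$. Given
coefficients $b_1,\dots,b_n$, apply Proposition~\ref{cnd} with
$d_k=b_k\sigma(u_k)$, $u_0=0$ and $d_0=-\sum_{k\ge1}d_k$. Then
$\sum b_kb_lK(u_k,u_l)=-[\Psi]$.
\end{proof}

\subsection{The choice of nodes}
Let $\omega$ be supported in $[e^A,e^B]$, and write $u=\log x$. For nodes
$z_k=e^{v_k}$, $k=1,\dots,n$, define
\begin{align*}
\Pi(x)=\prod_k(x-z_k),\qquad\tilde\Pi(x)=\prod_k(x^\theta-z_k^\theta),\qquad
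d\nu=\Pi\,\tilde\Pi\,\omega\,dx .
\end{align*}
The measure $\nu$ is positive, and $\Pi\tilde\Pi$ vanishes to second order at
each node.

\begin{lemma}\label{nodes}
There are $A<v_1<\dots<v_n<B$ such that
\begin{align}\label{zero}
\int\sigma(u-v_k)\,d\nu=0,\qquad k=1,\dots,n .
\end{align}
\end{lemma}

\begin{proof}
Denote these integrals by $I_k$. The identity
\begin{align*}
\sigma(u-v_k)(x-z_k)(x^\theta-z_k^\theta)=2(z_kx^\theta-xz_k^\theta)
\end{align*}
shows that they are smooth functions of $(v_1,\dots,v_n)$. Consider the simplex
$A\le v_1\le\dots\le v_n\le B$, with barycentric coordinates proportional to
$l_0=v_1-A$, $l_k=v_{k+1}-v_k$ and $l_n=B-v_n$. Put
\begin{align*}
E_0=I_1,\qquad E_k=\frac{I_{k+1}-I_k}{l_k}\quad(0<k<n),\qquad E_n=-I_n .
\end{align*}
For $0<k<n$, the function $E_k$ extends continuously to the face $l_k=0$, where
it equals $-\int\sigma'(u-v_k)\,d\nu>0$. The sign of $\sigma$ gives $E_0>0$ on
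$l_0=0$ and $E_n>0$ on $l_n=0$. Moreover,
\begin{align}\label{tele}
E_0+\sum_{k=1}^{n-1}l_kE_k+E_n=0 .
\end{align}
So at each point some $E_k$ is nonpositive, and $l_k>0$ for that $k$.

The Knaster-Kuratowski-Mazurkiewicz lemma \cite{kkm} states that closed subsets
$C_0,\dots,C_n$ of the simplex have a common point, provided that every point
lies in some $C_k$ with $l_k>0$. Apply it to $C_k=\{E_k\le0\}$. At the common
point all $l_k$ are positive, and \eqref{tele} forces all $E_k$ to vanish. Hence
all $I_k$ vanish.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
Fix $n\ge0$ and the nodes of Lemma~\ref{nodes}; for $n=0$ there are none. Let
$(\cdot,\cdot)_\nu$ and $\|\cdot\|_\nu$ refer to $L^2(\nu;\R^p)$. Since
$\coth((u-v_k)/2)=(x+z_k)/(x-z_k)$, every vector polynomial $P$ of degree at most
$n$ has a unique expansion
\begin{align*}
f:=\frac{P(x)}{\Pi(x)}=b_0+\sum_{k=1}^nb_k\coth\frac{u-v_k}2,\qquad b_k\in\R^p .
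\end{align*}
Define a vector polynomial $P^\sharp$ of degree at most $n$ by
\begin{align*}
g:=\frac{P^\sharp(x^\theta)}{\tilde\Pi(x)}
=\theta b_0+\theta\sum_{k=1}^nb_k\coth\frac{\theta(u-v_k)}2 .
\end{align*}
Letting $x\to\infty$ shows that the $n$-th coefficient of $P^\sharp$ is $\theta$
times that of $P$.

\begin{lemma}\label{angle}
One has
\begin{align}\label{disc}
(\theta+1)(f,g)_\nu\ge\theta\|f\|_\nu^2+\|g\|_\nu^2 .
\end{align}
If $P\ne0$, then $\|f\|_\nu\le\|g\|_\nu\le\theta\|f\|_\nu$ and
$(f,g)_\nu>c_\theta\|f\|_\nu\|g\|_\nu$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
\theta f-g=\theta\sum_{k\ge1}b_k\,\sigma(u-v_k),\qquad
g-f=(\theta-1)b_0+\sum_{l\ge1}b_l\,\rho(u-v_l).
\end{align*}
By \eqref{zero}, the integral of $\sigma(u-v_k)$ times a constant is zero. We may
therefore drop $b_0$ and subtract $\rho(v_k-v_l)$ from $\rho(u-v_l)$. After
symmetrizing in $k$ and $l$, this gives
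\begin{align*}
(\theta f-g,\,g-f)_\nu=\frac\theta2\int\sum_{k,l\ge1}b_kb_l^\top\,
K(u-v_k,u-v_l)\,d\nu .
\end{align*}
By Corollary~\ref{psd} the right-hand side is nonnegative, which is
\eqref{disc}. It is strictly positive unless $b_1=\dots=b_n=0$.

By the Cauchy-Schwarz inequality, \eqref{disc} implies
$(\|g\|_\nu-\|f\|_\nu)(\|g\|_\nu-\theta\|f\|_\nu)\le0$. The right-hand side of
\eqref{disc} is at least $2\sqrt\theta\|f\|_\nu\|g\|_\nu$. This proves the last
claim when \eqref{disc} is strict. Otherwise $g=\theta f$, and the claim follows
from $c_\theta<1$.
\end{proof}

Let $W\in\cW_p(c)$ with $c\le c_\theta$. For $P\ne0$, Lemma~\ref{angle} gives
\begin{align}\label{coer}
\langle P,P^\sharp\rangle_\theta=(fV,g)_\nu
\ge(f,g)_\nu-c\|f\|_\nu\|g\|_\nu>(c_\theta-c)\|f\|_\nu\|g\|_\nu\ge0 .
\end{align}
Thus $M_{n+1}$ has trivial left kernel, and the moment condition holds.

Now let $c<c_\theta$. Let $f_0,g_0$ be the scalar functions attached in the same
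way to $p_n$. Then $(f_0,g_0)_\nu=\theta h_n$, so \eqref{disc} gives
\begin{align*}
\|f_0\|_\nu^2\le(\theta+1)h_n,\qquad \|g_0\|_\nu^2\le\theta(\theta+1)h_n .
\end{align*}
Take $P=eP_n$ with $|e|=1$. The orthogonality of $P_n$ and of $p_n$ yields
\begin{align*}
(fV,g)_\nu=\theta\,eH_ne^\top,\qquad \int f_0\,g\,d\nu=\theta h_ne,\qquad
\int fV\,g_0\,d\nu=\theta\,eH_n .
\end{align*}
The second identity gives $\|g\|_\nu^2\ge\theta^2h_n/(\theta+1)$. Since
$\|f\|_\nu\ge\|g\|_\nu/\theta$, the first identity and \eqref{coer} give
$eH_ne^\top\ge\ve h_n$. Since $\|f\|_\nu\le\|g\|_\nu$, they also give
$(c_\theta-c)\|f\|_\nu^2\le\theta|eH_n|$. The third identity and $\|V\|\le2$ then
imply
\begin{align*}
\theta^2|eH_n|^2\le4\|f\|_\nu^2\|g_0\|_\nu^2\le4\theta^2h_n|eH_n|/\ve .
\end{align*}
This proves \eqref{bounds}.\qed

\section{Singular moment matrices beyond the threshold}\label{sec4}

In this section we identify $\R^2$ with $\mathbb{C}$ and put
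\begin{align*}
\psi_\theta=\arccos c_\theta=\arcsin\frac{\theta-1}{\theta+1}.
\end{align*}
A suitably placed zero of $P$ and zero of $Q$ make the phase of
$Q(x^\theta)/P(x)$ oscillate once, with amplitude almost $\psi_\theta$. A long
chain of such pairs can also carry a slow drift of the phase, and the drift
produces two additional extreme values.

\begin{lemma}\label{osc}
Let $0<\psi<\psi_\theta$. There are complex polynomials $P,Q$ of a common degree
$m$, without zeros on $(0,\infty)$, and points $0<x_1<\dots<x_{2m+2}$ such that
\begin{align*}
\arg\frac{Q(x_j^\theta)}{P(x_j)}=(-1)^{j-1}\psi,\qquad j=1,\dots,2m+2 .
\end{align*}
\end{lemma}

\begin{proof}
Choose $\delta>0$ so small that $\lambda=(1+\delta)/\theta$ satisfies
$(1-\lambda)/(1+\lambda)>\sin\psi$. For real $a$ consider
\begin{align*}
\Phi_a(v)=\arctan\frac{v-a}\lambda-\arctan v=\arg\frac{v-a-i\lambda}{v-i} .
\end{align*}
The last fraction maps $\R\cup\{\infty\}$ onto the circle through $1$ with centre
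$C=(1+\lambda-ia)/2$. Here
\begin{align*}
1>\frac{|1-C|^2}{|C|^2}=\frac{(1-\lambda)^2+a^2}{(1+\lambda)^2+a^2}
\ge\Big(\frac{1-\lambda}{1+\lambda}\Big)^2 .
\end{align*}
The extreme values of $\Phi_a$ are $\arg C\pm\arcsin(|1-C|/|C|)$. Its derivative
has the sign of $\lambda(v^2+1)-(v-a)^2-\lambda^2$, a quadratic with negative
leading coefficient. So the minimum point $v_-(a)$ lies to the left of the
maximum point $v_+(a)$, and both depend continuously on $a$. For
$|B|\le\psi_\theta$ take $a=(1+\lambda)\tan B$. Then $\arg C=-B$, and
\begin{align}\label{pm}
B+\Phi_a(v_-(a))<-\psi,\qquad B+\Phi_a(v_+(a))>\psi ,
\end{align}
with a margin which is uniform in $B$.

For $0<\eta<\pi$, let $A_\eta(u)$ be the continuous branch of
$\arg(e^u-e^{i\eta})+\pi-\eta$ which increases from $0$ to $\pi-\eta$. Put
\begin{align*}
\chi_{\eta,a}(u)=A_{(1+\delta)\eta}\big(\theta(u-\eta a)\big)-A_\eta(u).
\end{align*}
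Then $\chi_{\eta,a}(-\infty)=0$ and $\chi_{\eta,a}(+\infty)=-\delta\eta$. As
$\eta\to0$, we have $\chi_{\eta,a}(\eta v)\to\Phi_a(v)$ locally uniformly in
$(a,v)$. Fix $m$ so large that, for $\eta=2\psi_\theta/(m\delta)$, the
inequalities \eqref{pm} remain true for all $|B|\le\psi_\theta$ when $\Phi_a(v)$
is replaced by $\chi_{\eta,a}(\eta v)$.

For $k=1,\dots,m$ let $B_k=\psi_\theta-(k-1)\delta\eta$ and
$a_k=(1+\lambda)\tan B_k$. For $L>0$ define
\begin{align*}
P(x)=\prod_{k=1}^m\big(x-e^{kL+i\eta}\big),\qquad
Q(y)=e^{i\phi}\prod_{k=1}^m\big(y-e^{\theta(kL+\eta a_k)+i(1+\delta)\eta}\big).
\end{align*}
For a suitable real $\phi$, a continuous argument of $Q(e^{\theta u})/P(e^u)$ is
\begin{align*}
\chi(u)=\psi_\theta+\sum_{k=1}^m\chi_{\eta,a_k}(u-kL).
\end{align*}
It tends to $\psi_\theta$ at $-\infty$ and to $-\psi_\theta$ at $+\infty$. As
$L\to\infty$, its values at $kL+\eta v_\pm(a_k)$ tend to
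$B_k+\chi_{\eta,a_k}(\eta v_\pm(a_k))$. Hence, for large $L$, the function $\chi$
is alternately above $\psi$ and below $-\psi$ at $2m+2$ successive points. The
intermediate value theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Choose $\psi$ with $\arccos c<\psi<\psi_\theta$, and apply Lemma~\ref{osc}. Put
$y_j=x_j^\theta$ and
\begin{align*}
r_j=\frac{i\,Q(y_j)}{\prod_{l\ne j}(y_j-y_l)} .
\end{align*}
A divided difference on $2m+2$ points annihilates polynomials of degree at most
$2m$. Therefore $\sum_jr_jy_j^k=0$ for $0\le k\le m$. The denominator of $r_j$
has sign $(-1)^j$, so $|\arg(r_j/P(x_j))|=\pi/2-\psi$.

For small $d>0$, let $R(x)=r_j/x$ on $[x_j,e^dx_j]$, and let $R=0$ elsewhere.
Then
\begin{align}\label{Rort}
\int_0^\infty R(x)x^{k\theta}dx=\int_0^de^{k\theta\tau}d\tau\;\sum_jr_jy_j^k=0,
\qquad0\le k\le m .
\end{align}
Since $\cos\psi<c$, we can take $d$ so small that the angle $\alpha(x)$ between
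$R(x)$ and $P(x)$ is at most $\arcsin c$ on the support of $R$. On this support
put $\hat P=P/|P|$, $\hat R=R/|R|$ and
\begin{align*}
\zeta=\hat P\,(\hat P-\hat R\cos\alpha),\qquad
\omega=\frac{|R|}{|P|\cos\alpha}.
\end{align*}
Let $V(x)$ be the matrix of the real-linear map $z\mapsto z-\zeta(x)\bar z$. It
is symmetric, with eigenvalues $1\pm|\zeta|=1\pm\sin\alpha$, and it sends
$\hat P$ to $\hat R\cos\alpha$. Off the support of $R$ put $\omega=0$ and
$V=\mathbb{I}_2$.

Then $W=\omega V$ belongs to $\cW_2(c)$, and $P(x)W(x)=R(x)$. By \eqref{Rort},
the coefficients of $P$ form a nonzero left null vector of $M_{m+1}$.
\end{proof}

The complex scalar weight $w=R/P$ satisfies $|\arg w|\le\arcsin c$, and its
matrix $M_{m+1}$ is singular for the same reason. This completes the proof of
Corollary~\ref{cor}(ii).

\section{Time evolutions, non-commutative lattices and B\"acklund
transformation}\label{sec5}

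We return to arbitrary $\theta>0$, and assume that $W$ is supported in $(0,X]$
for some finite $X$. Consider the deformations
\begin{align}\label{deform}
W(x;s,\mathbf t)=x^s\exp\Big(tx^\theta+\sum_kt_kx^k\Big)W(x),\qquad s\ge0,
\end{align}
with finitely many nonzero real times $\mathbf t=(t,t_1,t_2,\dots)$. They change
only the scalar factor $\omega$, and so preserve $\cW_p(c)$. Write $P_n(x;s)$
and $H_n(s)$ for the corresponding objects, suppressing the times.

\subsection{A non-commutative lattice for every real $\theta$}
Suppose that the weights \eqref{deform} satisfy the moment condition. With
$H_{-1}^{-1}=0$, one has
\begin{subequations}
\begin{align}
xP_n(x;s+1)&=P_{n+1}(x;s)+H_n(s+1)H_n(s)^{-1}P_n(x;s),\label{chr}\\
P_n(x;s)&=P_n(x;s+\theta)+H_n(s)H_{n-1}(s+\theta)^{-1}P_{n-1}(x;s+\theta),
\label{ger}\\
\p_tP_n(x;s)&=-H_n(s)H_{n-1}(s)^{-1}P_{n-1}(x;s).\label{evo}
\end{align}
\end{subequations}
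For integer $\theta$, the first two relations are in \cite{wlls} and the third
is in \cite{gls}. The usual proofs apply to real $\theta$, as follows. For
\eqref{chr}, pair both sides with $x^{j\theta}$, $j\le n$, using the weight with
parameter $s$. For \eqref{ger}, pair with $x^{j\theta}$, $j<n$, using the
parameter $s+\theta$. For \eqref{evo}, differentiate
$\langle P_n,x^j\I\rangle_\theta=0$ for $j<n$.

The moment reduction of \cite{gls} interleaves finitely many shifted families.
We interleave a continuum of them. Write $z\ge0$ uniquely as $z=n(1+\theta)+s$
with $n\in\mathbb{Z}_{\ge0}$ and $0\le s<1+\theta$, and set
\begin{align*}
\cH(z)=H_n(s),\qquad \phi(z)=x^sP_n(x^{1+\theta};s),\qquad
\gamma(z)=\cH(z)\cH(z-1)^{-1}.
\end{align*}
Terms containing $\cH(z)^{-1}$ with $z<0$ are understood to be zero.

\begin{proposition}\label{lattice}
For every real $\theta>0$, the function $\phi$ satisfies the Lax pair
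\begin{align}\label{lax}
\begin{aligned}
x^\theta\phi(z)&=\phi(z+\theta)+\gamma(z)\phi(z-1),\\
\p_t\phi(z)&=-\cH(z)\cH(z-1-\theta)^{-1}\phi(z-1-\theta),
\end{aligned}
\end{align}
and the quasi-determinants $\cH(z)$ solve
\begin{align}\label{inb}
\p_t\big(\cH(z)\cH(z-1)^{-1}\big)
=\cH(z+\theta)\cH(z-1)^{-1}-\cH(z)\cH(z-1-\theta)^{-1}.
\end{align}
\end{proposition}

\begin{proof}
If $s\ge1$, then $z+\theta$ and $z-1$ have coordinates $(n+1,s-1)$ and
$(n,s-1)$, and the first line of \eqref{lax} is \eqref{chr}. If $s<1$, their
coordinates are $(n,s+\theta)$ and $(n-1,s+\theta)$, and it is \eqref{ger}. The
second line is \eqref{evo}. Now differentiate the first line in $t$ and use both
lines. Since $\phi(z)$ has leading term $x^z\I$, the coefficient of $x^{z-1}$
gives \eqref{inb}.
\end{proof}

\begin{remark}
For integer $\theta$ and $z$, equation \eqref{inb} is the non-commutative INB
lattice
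$\p_t\gamma_n=\gamma_{n+\theta}\cdots\gamma_n-\gamma_n\cdots\gamma_{n-\theta}$.
For $\theta=b/a$, take the reduced moments of \cite[Sec.~4]{gls} to be $d_s=m_s$.
Their graded quasi-determinants $\tilde H_n^{(\ell)}$ are then our $H_n(\ell/a)$,
and the values of $\gamma$ on $a^{-1}\mathbb{Z}_{\ge0}$ are their fractional
Volterra fields. Their flows multiply $W$ by $\exp(t_{kb}x^{kb})$. For $p=1$,
equation \eqref{inb} is a half-line form of the $t^{2,1}$-flow of \cite{lzz}.
\end{remark}

\subsection{Global solutions and blow-up}
For $\theta=b/a$, let $\mathcal L=(\alpha_{n,j})$ be the bigraded Toda operator
of \cite{gls}, defined by $x^bP_n=\sum_j\alpha_{n,j}P_j$. For $a=1$ it is the
Blaszak-Marciniak operator.

\begin{theorem}\label{flows}
Let $\theta\ne1$.
\begin{enumerate}
\item[(i)] Let $W\in\cW_p(c)$ be supported in $(0,X]$, with $c\le c_\theta$. Then
all $H_n(s)$ are invertible and real analytic for all real times. The solutions
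of \eqref{inb}, and the solutions of \cite{gls} built from these
quasi-determinants, are therefore global. If $c<c_\theta$, then uniformly in $z$
and in the times,
\begin{align*}
\|\gamma(z)\|\le4X/\ve^2,\qquad\text{and}\qquad
\|\mathcal L\|_{\ell^2\to\ell^2}\le(1+4X/\ve^2)^{a+b}\quad\text{if }\theta=b/a .
\end{align*}
\item[(ii)] If $c_\theta<c<1$, there is a compactly supported symmetric
$W\in\cW_2(c)$ with the following property. For each $r>0$, the weight
$e^{\tau x^r}W$ satisfies the moment condition for all real $\tau$ outside a
countable set, but some $(\p_\tau H_n)H_n^{-1}$ has a pole at $\tau=0$. For
$\theta=b/a$ and $r=b$, this is a pole of the field $\alpha_{n,n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The moments are entire in the times, so the first assertion follows from
Theorem~\ref{main}(i). For $c<c_\theta$, the bounds \eqref{bounds} give
$\|H_n(s)^{-1}\|\le1/(\ve h_n(s))$, and hence
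\begin{align}\label{ratio}
\|H_n(s)H_m(s')^{-1}\|\le4\ve^{-2}\,h_n(s)/h_m(s').
\end{align}
It remains to bound scalar ratios. The polynomial $p_n$ is orthogonal to the
Chebyshev system $1,x^\theta,\dots,x^{(n-1)\theta}$, so its zeros lie in $(0,X)$.
Every nonzero real combination of $p_n$ and $p_{n+1}$ likewise changes sign at
least $n$ times, and so has only simple real zeros. Consequently the zeros of
$p_n$ and $p_{n+1}$ interlace. The scalar case of \eqref{chr} at $x=0$ gives
\begin{align*}
\frac{h_n(s+1)}{h_n(s)}=-\frac{p_{n+1}(0;s)}{p_n(0;s)}\le X .
\end{align*}
Since $p_n(0;s)$ has sign $(-1)^n$, the scalar case of \eqref{ger} at $x=0$ gives
\begin{align*}
\frac{h_n(s)}{h_{n-1}(s+\theta)}<-\frac{p_n(0;s+\theta)}{p_{n-1}(0;s+\theta)}
\le X .
\end{align*}
By \eqref{ratio}, the coefficients in \eqref{chr} and \eqref{ger} have norm at
most $4X/\ve^2$, and each nonzero $\gamma(z)$ is one of them. For $\theta=b/a$,
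apply \eqref{ger} $a$ times and then \eqref{chr} $b$ times. This writes
$\mathcal L$ as a product of $a+b$ block bidiagonal matrices, each of norm at
most $1+4X/\ve^2$.

(ii) Take the weight of Theorem~\ref{main}(ii), and let $X$ be the right endpoint
of its support. Let $D_n(\tau)$ be the determinant of $M_n$ for $e^{\tau x^r}W$.
It is an entire function of $\tau$.

For $\tau>0$, replace $x^i$ by $(\tau(X-x))^i$ and $x^{j\theta}$ by
$(\tau(X^\theta-x^\theta))^j$, and multiply all entries by $\tau e^{-\tau X^r}$.
This changes $D_n$ by a nonzero factor. Substitute $x=X-\xi/\tau$. By dominated
convergence, the $(i,j)$ block tends as $\tau\to+\infty$ to
\begin{align*}
(\theta X^{\theta-1})^j\int_0^\infty\xi^{i+j}e^{-rX^{r-1}\xi}\,d\xi\;\,W(X).
\end{align*}
The limiting matrix is invertible. So no $D_n$ vanishes identically, and the
exceptional set of $\tau$ is countable.

Let $n$ be the least index with $D_{n+1}(0)=0$. Then
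\begin{align*}
\tr\big((\p_\tau H_n)H_n^{-1}\big)=\frac{D_{n+1}'}{D_{n+1}}-\frac{D_n'}{D_n}
\end{align*}
has a pole at $\tau=0$. Finally, for $r=b$, differentiating
$H_n=\langle P_n,Q_n\rangle_\theta$ gives
$\p_\tau H_n=\langle x^bP_n,Q_n\rangle_\theta=\alpha_{n,n}H_n$.
\end{proof}

\appendix
\section{Basic Fourier transforms}

We list the classical formulas used in Proposition~\ref{cnd}; see
\cite[\S\S3.91, 3.98]{gr}. For $\theta>0$,
\begin{align}\label{A1}
\tanh\frac{\theta u}2=\frac1\theta\int_\R
\frac{\sin\xi u}{\sinh(\pi\xi/\theta)}\,d\xi .
\end{align}
In the sense of tempered distributions,
$\coth(\delta/2)=\int_\R\coth(\pi\xi)\sin(\xi\delta)\,d\xi$. Multiply this by
$e^{i\tau u}-e^{i\tau u'}$, where $\delta=u-u'$, and put $\xi'=\xi-\tau$. The
result is the convergent principal value integral
\begin{align}\label{A2}
\coth\frac\delta2\,(e^{i\tau u}-e^{i\tau u'})
=i\;\mathrm{p.v.}\!\int_\R(\coth\pi\xi-\coth\pi\xi')\,e^{i\xi u-i\xi'u'}\,d\xi .
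\end{align}
For $0<b<1$,
\begin{align}\label{A3}
\frac{\sinh(bu/2)}{\sinh(u/2)}=\int_\R
\frac{\sin\pi b}{\cosh2\pi\xi+\cos\pi b}\,e^{i\xi u}\,d\xi .
\end{align}
For $|\alpha|<b$, and for $\alpha=b$ in the sense of distributions,
\begin{align}\label{A4}
\int_\R\frac{\cosh\alpha u}{\sinh bu}\,\sin\tau u\,du
=\frac\pi b\,\frac{\sinh(\pi\tau/b)}{\cosh(\pi\tau/b)+\cos(\pi\alpha/b)} .
\end{align}
In Step 3 this is applied with $b=(\theta-1)/2$, once with $\alpha=b$ and once
with $\alpha=(\theta-3)/2$. Half the difference of the two results is
$\Gamma(\tau)$.

\end{document}
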